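\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=black,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Ex}[equation]{Example}
\newtheorem{Conj}[equation]{Conjecture}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\sgn}{sgn}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\V{\mathbb{V}}
\def\D{\mathbb{D}}
\def\PP{\mathbb{P}}
\def\s{\mathfrak{s}}
\newcommand{\saw}[1]{(\!(#1)\!)}

\begin{document}

\title{Relevant Deformations, BCOV Torsion and Smooth Fillings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the exponent of the BCOV invariant along a degeneration of Calabi-Yau $n$-folds with smooth total space and isolated terminal singularities. Eriksson and Freixas i Montplet conjectured that its sign is $(-1)^{n+1}$, so that the family has no birational smooth filling. We prove the conjecture for threefolds, with a sharp bound, by a transgression formula along a relevant deformation of a simple singularity. Then we show that the predicted sign fails in every sufficiently large dimension, whereas the statement on fillings holds in every dimension $n\geq3$.
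\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The invariant studied here comes from the genus one partition function of Bershadsky-Cecotti-Ooguri-Vafa \cite{BCOV}, a regularized supertrace which is quadratic in the fermion number. For Calabi-Yau manifolds it was constructed from analytic torsions by Fang-Lu-Yoshikawa \cite{FLY} in dimension three and by Eriksson-Freixas i Montplet-Mourougane \cite{EFM} in general. The result is the BCOV invariant $\tau_{\mathrm{BCOV}}$. The holomorphic anomaly equation prescribes $\partial\bar\partial\log\tau_{\mathrm{BCOV}}$, and to solve it one needs boundary conditions. For a projective degeneration $\pi:X\to\D$ they take the form
\begin{equation*}
\log\tau_{\mathrm{BCOV}}(X_t)=\kappa_\pi\log|t|^2+o(\log|t|),\qquad t\to0.
\end{equation*}

The exponent $\kappa_\pi$ also bears on a problem of Friedman \cite{Fr}: can a singular fibre be replaced by a smooth one after a finite base change? Since $\tau_{\mathrm{BCOV}}$ is a birational invariant \cite{FZ}, the condition $\kappa_\pi\neq0$ rules this out, even after a birational change of the family. Eriksson and Freixas i Montplet expressed $\kappa_\pi$ through the spectra of the singular points and proposed the following.

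\begin{Conj}[Conjecture A in \cite{EF}]\label{conj}
Let $\pi:X\to\D$ be a projective degeneration of Calabi-Yau manifolds of dimension $n\geq3$. Suppose that $X$ is smooth and that $X_0$ is singular, with only isolated terminal singularities. Then $(-1)^{n+1}\kappa_\pi>0$, and so $\pi$ has no birational smooth filling.
\end{Conj}

They proved it for ADE points, for terminal Brieskorn-Pham points, and for points which have minimal exponent above $3/2$ and satisfy Hertling's variance inequality. They also treated certain double suspensions, which by \cite{EF0,Nem2} include the threefold points $x_1x_2+g(z,w)$. Fillings of nodal degenerations had been studied before by Voisin \cite{Voi} and by Lunardon-Nicaise, and fillings of threefold degenerations without birational change by Wang \cite{Wang}; see \cite[Section 1.1]{EF}.

On the Landau-Ginzburg side, Fan and Fang \cite{FF} defined a torsion for quasi-homogeneous potentials; for its comparison with $\tau_{\mathrm{BCOV}}$ see \cite{TY}. Tang \cite{Tang} obtained its anomaly formula along relevant and marginal deformations in three steps. A vanishing theorem removes the supertrace which is linear in the number operator $N$. A transgression formula then turns the variation of $\Tr(-1)^NN^2e^{-t\Delta_f}$ into a total derivative in the scale $t$. Finally one integrates over all scales.

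Our treatment of Conjecture \ref{conj} for threefolds has a similar outline, with the monodromy in place of the heat operator. A terminal threefold point $f$ is a relevant deformation, with parameter $w$, of a simple surface singularity of some rank $r$ and Coxeter number $h$. Our scale is the exponent $\nu$ in $|f|=|w|^\nu$. Each scale gives two commuting elements $T_t(\nu)$, $T_w(\nu)$ of the Weyl group. Put $\Theta(T)=\sum\theta(1-\theta)$, summed over the eigenvalues $e^{2\pi i\theta}$, $0\le\theta<1$, of $T$.

\begin{Thm}[Transgression Formula, Theorem \ref{trans}]
The spectral numbers of a terminal threefold hypersurface singularity satisfy
$$\sum_{j=1}^\mu\Big(\frac12-|\alpha_j-2|\Big)=\int_0^\infty\Big(\Theta(T_t(\nu))-\frac{\Theta(T_w(\nu))}{\nu^2}\Big)d\nu.$$
\end{Thm}

This leads to a formula for the contribution $\kappa(f)$ of the point to $\kappa_\pi$ in which the sign is visible.

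\begin{Thm}[Theorem \ref{three}]
Conjecture \ref{conj} is true for $n=3$. More precisely, each singular point satisfies $\kappa(f)\geq\frac16$, with equality exactly for $A_1$ and $A_2$, and $\kappa(f)>\frac{\mu}{12h}$.
\end{Thm}

In higher dimensions the boundary term of a transgression can decide the sign. Becerra, Katzarkov and Lupercio \cite{BKL} recently found such a term in a counterexample to Hertling's variance conjecture. Their germ is not even canonical, and the term is very small. We construct a terminal point on a Calabi-Yau hypersurface at which all competing terms are smaller still.

\begin{Thm}[Theorem \ref{counter}]
For every sufficiently large $n$ there is a degeneration of hypersurfaces of degree $n+2$ in $\PP^{n+1}$ which satisfies the hypotheses of Conjecture \ref{conj} and has $(-1)^{n+1}\kappa_\pi<0$.
\end{Thm}

So the conjecture is false as stated. Its local form, Conjecture $\mathrm A'$ in \cite{EF}, already fails for all $n\geq7$ (Proposition \ref{local}). We do not determine the first dimension in which either form fails. The geometric conclusion, however, survives in all dimensions and under a weaker hypothesis.

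\begin{Thm}[Theorem \ref{fill}]
Let $\pi:X\to\D$ be a projective degeneration of Calabi-Yau manifolds of dimension $n\geq3$ with $X$ smooth. If $X_0$ is singular, with only isolated canonical singularities, then $\pi$ has no birational smooth filling.
\end{Thm}

The plan of the paper is the following. Section 2 collects the facts on spectra and on $\kappa_\pi$ that we use. Section 3 introduces the scale and proves a vanishing theorem. Section 4 contains the computation behind the transgression formula. In Section 5 we derive the anomaly formula, settle the case of threefolds and give the counterexamples. Section 6 treats smooth fillings. An arithmetic lemma is proved in Appendix A.

\section{Background and Basic Definitions}

\subsection{The spectrum}

Let $f:(\C^{n+1},0)\to(\C,0)$ have an isolated critical point, with Milnor number $\mu$ and open Milnor fibre $\mathcal F$. Its spectral numbers $\alpha_1\le\dots\le\alpha_\mu$ lie in $(0,n+1)$, and the $e^{2\pi i\alpha_j}$ are the eigenvalues of the monodromy. We use the following facts; general references are \cite{AGV,St1}.

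\begin{enumerate}
\item[(S1)] The spectrum is symmetric about $\frac{n+1}2$, and $\dim\Gr_F^pH^n(\mathcal F)$ of its members lie in $(n-p,n-p+1]$. The spectrum of $f(x)+g(y)$ consists of the sums of a spectral number of $f$ and one of $g$.
\item[(S2)] One has $\lct(f)=\min(\alpha_1,1)$ and $\alpha_1\le(n+1)/\operatorname{mult}(f)$. For $n\geq2$, the germ $f=0$ is canonical if and only if $\alpha_1>1$. See \cite{Kol,MP}.
\item[(S3)] If $f$ is semi-quasi-homogeneous with weights $q_i$, then
$$\sum_jz^{\alpha_j}=\prod_i\frac{z^{q_i}-z}{1-z^{q_i}}.$$
\item[(S4)] Let $n=3$ and $0<\theta<1$. On the generalized $e^{2\pi i\theta}$-eigenspace of $H^3_c(\mathcal F,\C)$, the Hermitian form $i\int a\wedge\bar b$ has signature
$$\pm\sum_{\alpha_j\in\theta+\Z}(-1)^{\lfloor\alpha_j\rfloor}.$$
See \cite{Nem1}.
\end{enumerate}

In (S4) and in Sections 3 and 4, the symbol $\pm$ in front of a formula is a sign fixed by orientation conventions. It does not depend on $f$, on $\theta$ or on any other data.

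\subsection{Basic definitions}

Let $B(x)=\{x\}^2-\{x\}+\frac16$. Let $\saw{x}=\{x\}-\frac12$ for $x\notin\Z$, and $\saw{x}=0$ for $x\in\Z$.

\begin{Def}
For an integer $l\geq1$ we put
$$\delta(f)=\frac{n+1}2-\frac6\mu\sum_j\Big(\alpha_j-\frac{n+1}2\Big)^2,\quad
\beta(f)=\frac1\mu\sum_jB(\alpha_j),\quad
\tau_l(f)=\frac1\mu\sum_je^{2\pi il\alpha_j}.$$
\end{Def}

The numbers $\tau_l$ are real and lie in $[-1,1]$. The Fourier series of $B$ gives, for every integer $d\geq1$,
\begin{equation}\label{fourier}
\frac6\mu\sum_jB(d\alpha_j)=\frac6{\pi^2}\sum_{l\geq1}\frac{\tau_{dl}(f)}{l^2}.
\end{equation}

\begin{lem}\label{basic}
For sums in separate variables, $\delta$ is additive and $\tau_l$ is multiplicative. In the situation of \textup{(S3)} one has $\delta(f)=\alpha_1=\sum q_i$, and $\mu\tau_l(f)$ is the product over $i$ of a factor $q_i^{-1}-1$ if $lq_i\in\Z$ and $-1$ otherwise.
\end{lem}
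\begin{proof}
The first statement follows from (S1), since the first centred moment vanishes. By (S3) the variance is $\sum(1-2q_i)/12$, which is Hertling's equality \cite{Her}. The last statement follows from (S3) by letting $\log z$ tend to $2\pi il$.
\end{proof}

A Calabi-Yau manifold is a connected compact K\"ahler manifold with trivial canonical bundle. A projective degeneration of such manifolds is a flat projective morphism $\pi:X\to\D$ whose fibres over $t\neq0$ are Calabi-Yau. We shrink the disc $\D$ whenever needed.

\begin{Thm}[Section 1.1 in \cite{EF}]\label{EFthm}
Suppose that $n\geq3$, that $X$ is smooth and that $X_0$ has isolated canonical singularities. Then $\kappa_\pi=\sum\kappa(f)$, where $f$ runs over the germs of $\pi$ at the singular points and
\begin{equation}\label{kappa}
12(-1)^{n+1}\kappa(f)=\mu\,\big(\delta(f)-1+6\beta(f)\big).
\end{equation}
\end{Thm}

We take \eqref{kappa} as the definition of $\kappa(f)$ for any germ. For $|x|\le1$ we have $x^2-B(x)=|x|-\frac16$. Hence for a canonical threefold point
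\begin{equation}\label{kappa3}
12\kappa(f)=2\mu-6\sum_j|\alpha_j-2|.
\end{equation}

\begin{Def}
Let $X_M\to\D$ be the base change of $\pi$ by $t=s^M$. A birational smooth filling of $\pi$ is a proper submersion $X'\to\D$ with Calabi-Yau fibres which is bimeromorphic over $\D$ to $X_M$ for some $M\geq1$.
\end{Def}

\section{Relevant Deformations and Eta Invariants}

In this section and the next, $f:(\C^4,0)\to(\C,0)$ defines an isolated terminal singularity.

\subsection{The scale parameter}

Choose coordinates $(x,w)\in\C^3\times\C$ with $w$ a general linear form. By Reid's theorem \cite{Reid}, $f_0=f(x,0)$ is a simple singularity. Let $W$ be its Weyl group, $r$ its rank and $h$ its Coxeter number. By versality, after a change of coordinates which preserves $w$,
$$f(x,w)=f_0(x)+\sum_{i=1}^ru_i(w)\phi_i(x),$$
where $f_0$ is quasi-homogeneous and the monomials $\phi_i$ have weight less than one. Thus $f$ is a relevant deformation of $f_0$.

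Fix an open Milnor ball $\mathbb B$ for $f_0$ and radii $0<\epsilon\ll\epsilon'\ll1$. For $|w|\le\epsilon$ and $|t|\le\epsilon'$ let
$$S_{w,t}=\{x\in\mathbb B: f(x,w)=t\}.$$
These surfaces have only Du Val points and are homotopy equivalent to bouquets of $2$-spheres. In particular $H^k_c(S_{w,t},\C)=0$ for $k\neq2,4$. They are smooth outside the discriminant curve
$$\Delta=\Big\{\prod_{j=1}^r(t-v_j(w))=0\Big\},$$
where the $v_j$ are the critical values of $f(\cdot,w)$, counted with multiplicity. Off $\Delta$, the spaces $H^2_c(S_{w,t},\C)$ form a local system $\V$ of rank $r$ with monodromy in $W$. It is unitary for the negative of the intersection form.

Write the Puiseux series as $v_j=c_jw^{\nu_j}+\cdots$, with $c_j\neq0$ and $\nu_1\le\dots\le\nu_r$. By Teissier \cite{Tei}, the polar curve $\partial_xf=0$ is transversal to $w=0$ and meets $f=0$ with multiplicity $\mu+r$. Therefore
\begin{equation}\label{polar}
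\nu_1\geq2,\qquad\sum_j\nu_j=\mu+r.
\end{equation}
Once $f_0$ is simple, the bound $\nu_1\geq 2$ is the only place where we use that $w$ is general.

Let $\nu>0$ be different from all $\nu_j$. For small $\rho$, the torus $|w|=\rho$, $|t|=\rho^\nu$ misses $\Delta$. Let $T_t(\nu)$ and $T_w(\nu)$ be the monodromies of $\V$ along its positive $t$-circle and $w$-circle. They commute, and up to conjugation they change only at the $\nu_j$. At the two ends we have:
\begin{itemize}
\item for $\nu<\nu_1$, $T_w=1$ and $T_t$ is the monodromy of $f_0$, a Coxeter element, which has no eigenvalue $1$;
\item for $\nu>\nu_r$, $T_t=1$, and we write $T_\infty$ for $T_w$.
\end{itemize}

\begin{lem}\label{cox}
The element $T_t(\nu)$ is a Coxeter element of a parabolic subgroup of rank $r(\nu)=\#\{j:\nu_j>\nu\}$. If the irreducible factors of this subgroup have ranks $r_i$ and Coxeter numbers $h_i$, then
$$6\Theta(T_t(\nu))=r(\nu)+c(\nu),\qquad c(\nu):=\sum_i\frac{r_i}{h_i}.$$
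\end{lem}
\begin{proof}
Morsify $f(\cdot,w)$. The $t$-circle encloses $r(\nu)$ of the $r$ critical values. With a suitable distinguished system of paths, $T_t(\nu)$ is the product of the first $r(\nu)$ factors in an expression of a Coxeter element as a product of $r$ reflections. Such a product is a parabolic Coxeter element \cite[Lemma 1.4.3]{Bes}.

A simple surface singularity with exponents $m$ and Coxeter number $h_i$ has spectral numbers $1+m/h_i$. Its invariant $\delta$ is therefore the mean of $6\frac m{h_i}(1-\frac m{h_i})$, and this equals $1+1/h_i$ by Lemma \ref{basic}.
\end{proof}

\subsection{Eta invariants and the vanishing theorem}

Let $U$ be an oriented surface of finite type with a unitary local system $\mathbb L$. The cup product, multiplied by $i$, is a Hermitian form on $H^1_c(U,\mathbb L)$, possibly degenerate. By the signature theorem of Atiyah-Patodi-Singer \cite{APS}, its signature is
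\begin{equation}\label{APS}
\pm2\sum\saw{\xi},
\end{equation}
where $e^{2\pi i\xi}$ runs over the eigenvalues of the monodromies along all positively oriented boundary circles.

\begin{Def}
Let $M\to S^1$ be a bundle with fibre $U$, and let $\mathbb L$ be a unitary local system on $M$. Let $\sigma_\theta$ be the signature on the generalized $e^{2\pi i\theta}$-eigenspace of the monodromy acting on $H^1_c(U,\mathbb L)$. We put
$$\eta(M)=\sum_{\theta\in\mathbb R/\Z}\saw{\theta}\,\sigma_\theta.$$
\end{Def}

The number $\eta$ is additive when $M$ is cut along tori which are sub-bundles. This is Novikov's argument. If $U'$ is $U$ with the cutting circles removed, the image of $H^1_c(U',\mathbb L)$ in $H^1_c(U,\mathbb L)$ is the orthogonal complement of the isotropic subspace of classes supported near these circles. Both subspaces are invariant under the monodromy, so no $\sigma_\theta$ changes.

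For $0<\rho\ll\epsilon$, let $M=\{|t|=\rho,\ |w|<\epsilon\}\setminus\Delta$, fibred by $t$ and equipped with $\V$.

\begin{lem}\label{etaspec}
We have $\eta(M)=\pm\sum_j\sgn(2-\alpha_j)\saw{\alpha_j}$. The multiplicity of the spectral number $2$ is $\dim\ker(T_\infty-1)$.
\end{lem}
\begin{proof}
We may take $\mathcal F=\bigcup_{|w|<\epsilon}S_{w,t}$, as in \cite{Le}. Let $U$ be the fibre of $M$ over $t$, and let $\mathcal F^\circ\subset\mathcal F$ be the part over $U$. The Leray spectral sequence gives $H^3_c(\mathcal F^\circ)=H^1_c(U,\V)$, and the two Hermitian forms agree up to a fixed sign. Since $H^3_c(S_{w,t})=0$, the map $H^3_c(\mathcal F^\circ)\to H^3_c(\mathcal F)$ is onto. It preserves the form and the monodromy. The first claim now follows from (S4), because $1<\alpha_j<3$.

On the generalized $1$-eigenspace of $H^3(\mathcal F)$, only $\Gr^2_F$ is nonzero. The logarithm of the unipotent part of the monodromy has type $(-1,-1)$, so it vanishes there. Thus the multiplicity of $2$ is the dimension of the space of monodromy invariants. This is the nullity of the intersection form, that is, $b_2(\partial\mathcal F)$. The boundary $\partial\mathcal F$ is the union of a bundle with fibre $S_{w,t}$ over $|w|=\epsilon$ and of the product of a disc with the rational homology sphere $\partial S_{w,t}$. The Mayer-Vietoris sequence gives $H^2(\partial\mathcal F,\C)=\ker(T_\infty-1)$.
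\end{proof}

If we slice by $w$ instead of $t$, everything vanishes.

\begin{Thm}[Vanishing Theorem]\label{vanish}
Let $U$ be an open subset of a slice $\{w=w_0,\ |t|<\epsilon'\}\setminus\Delta$. Then the Hermitian form on $H^1_c(U,\V)$ is zero.
\end{Thm}
\begin{proof}
As above, it is the intersection form on $H^3_c$ of $\bigcup_{t\in U}S_{w_0,t}$. This is an open subset of $\C^3$, so the form factors through $H^3_c(\C^3)=0$.
\end{proof}

\section{Computation of $\sum_j|\alpha_j-2|$}

We compute $\eta(M)$ one scale at a time. Let $\nu=p/q$, in lowest terms, be one of the $\nu_j$. Choose integers $a,b$ with $pa-qb=1$, and use the coordinates $(s,z)$ on $(\C^*)^2$ given by
$$w=s^qz^a,\qquad t=s^pz^b,\qquad z=w^p/t^q.$$
Along the branch $t=v_j(w)$, the function $z$ tends to $0$, $c_j^{-q}$ or $\infty$ according as $\nu_j<\nu$, $\nu_j=\nu$ or $\nu_j>\nu$. Let $Z$ be a large annulus $R^{-1}<|z|<R$ from which small disjoint closed discs around the points $c_j^{-q}$ with $\nu_j=\nu$ are removed. For small $s_1$, the set $\{z\in Z,\ 0<|s|<s_1\}$ misses $\Delta$. For small $\rho$ it contains
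$$M_\nu=\{z\in Z,\ |t|=\rho\}\quad\text{and}\quad M'_\nu=\{z\in Z,\ |w|=\rho\}.$$
We fibre $M_\nu$ by $t$ and $M'_\nu$ by $w$. Theorem \ref{vanish} gives $\eta(M'_\nu)=0$.

\begin{lem}\label{cut}
$\eta(M)=\sum_\nu\eta(M_\nu)$, summed over the distinct values of the $\nu_j$.
\end{lem}
\begin{proof}
For small $\rho$ the $M_\nu$ are disjoint. Their complement meets a fibre of $M$ in annuli and a central disc, which miss $\Delta$, and in punctured discs lying over the removed discs. On an annulus or a disc the Hermitian form is zero. By additivity it remains to treat the punctured discs.

Let $z_0$ be the centre of a removed disc. The closure of $\Delta$ near $(s,z)=(0,z_0)$ is a curve germ which does not contain $s=0$. Over the removed disc consider the graphs $s=s_0z^c$, for $c$ between $-a/q$ and $-b/p$. On a branch of $\Delta$ with parameter $\lambda$, the function $sz^{-c}$ is a positive power of $\lambda$ times a unit which depends continuously on $c$. So for small $s_0\neq0$ all these graphs meet the reduced curve $\Delta$ transversally and away from their boundaries. This gives an isotopy, in the complement of $\Delta$, from our punctured disc ($c=-b/p$) to one on which $w$ is constant ($c=-a/q$). Its form is zero by Theorem \ref{vanish}.
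\end{proof}

For coprime $p,q>0$ and real $\xi,\zeta$, the Dedekind-Rademacher sum is
$$\s(q,p;\xi,\zeta)=\sum_{j\bmod p}\saw{\xi+q(\zeta+j)/p}\,\saw{(\zeta+j)/p}.$$
Rademacher's reciprocity law \cite{Rad} states that
\begin{multline}\label{rec}
2\s(q,p;\xi,\zeta)+2\s(p,q;\zeta,\xi)\\
=\frac pqB(\xi)+\frac qpB(\zeta)+\frac{B(p\xi+q\zeta)}{pq}+2\saw{\xi}\saw{\zeta}-\frac12\mathbf 1_{\Z^2}(\xi,\zeta).
\end{multline}

Given a periodic function $\varphi(\xi,\zeta)$, we sum it over the $r$ joint eigenvalues $(e^{2\pi i\xi},e^{2\pi i\zeta})$ of $(T_t,T_w)$. Let $[\varphi]_\nu$ denote the value of this sum just above the scale $\nu$ minus its value just below.

\begin{lem}\label{piece}
$\eta(M_\nu)=\pm\big[\,\nu B(\xi)+\nu^{-1}B(\zeta)+2\saw{\xi}\saw{\zeta}-\frac12\mathbf 1_{\Z^2}\,\big]_\nu$.
\end{lem}
\begin{proof}
A fibre of $M_\nu$ is a cyclic cover of $Z$ of degree $p$. The monodromy is obtained by rotating $s$ through the angle $2\pi/p$, so it acts on the direct image of $\V$ on $Z$. Twist $\V$ by the rank one system whose monodromy is $e^{-2\pi i\theta}$ per turn of $t$, and let $\V_\theta$ be the local system on $Z$ of invariants along the $s$-circles. Then $\V_\theta$ is the $e^{2\pi i\theta}$-eigensystem of the direct image. So $\sigma_\theta$ is the signature of $H^1_c(Z,\V_\theta)$, and \eqref{APS} writes $\pm\frac12\eta(M_\nu)$ as a sum over the boundary circles of $Z$. The same holds for $M'_\nu$, with $w,q$ in place of $t,p$ and with the same sign.

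First take a circle $|z|=R^{\pm1}$, run counterclockwise, and a joint eigenvector with exponents $(\xi,\zeta)$ on the torus above it. Along the $s$-circle, $t$ and $w$ make $p$ and $q$ turns. Along the $z$-circle they make $b$ and $a$ turns. The eigenvector contributes to $\V_\theta$ when $p(\xi-\theta)+q\zeta\in\Z$, that is, when
$$\theta=\xi+q(\zeta+j)/p,\qquad j\bmod p.$$
Its exponent along the $z$-circle is then
$$b(\xi-\theta)+a\zeta\equiv(\zeta+j)/p\pmod1.$$
Its total contribution is $\s(q,p;\xi,\zeta)$. For $M'_\nu$ we get $\theta=\zeta+p(\xi+j)/q$ and the exponent $b\xi+a(\zeta-\theta)\equiv-(\xi+j)/q$. The contribution is $-\s(p,q;\zeta,\xi)$.

Next take the boundary of a removed disc. Neither $t$ nor $w$ winds along this circle at fixed $s$. Consider a joint eigenvector with exponent $\gamma$ along the $s$-circle and $\gamma'$ along this circle. For $M_\nu$ it contributes
$$\sum_{p\theta\equiv\gamma}\saw{\theta}\saw{\gamma'}=\saw{\gamma}\saw{\gamma'},$$
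and for $M'_\nu$ it contributes the same amount.

Now subtract $\eta(M'_\nu)=0$ from $\eta(M_\nu)$. The removed discs cancel. The circle $|z|=R$ belongs to the scales just above $\nu$, and $|z|=R^{-1}$, with the opposite orientation, to those just below. Hence
$$\eta(M_\nu)=\pm\big[\,2\s(q,p;\xi,\zeta)+2\s(p,q;\zeta,\xi)\,\big]_\nu.$$
Apply \eqref{rec}. The numbers $p\xi+q\zeta$ are the exponents of $\V$ along the $s$-circle. They agree on the two sides, so $[B(p\xi+q\zeta)]_\nu=0$.
\end{proof}

\begin{Thm}[Transgression Formula]\label{trans}
We have
$$\sum_{j=1}^\mu\Big(\frac12-|\alpha_j-2|\Big)=\int_0^\infty\Big(\Theta(T_t(\nu))-\frac{\Theta(T_w(\nu))}{\nu^2}\Big)d\nu.$$
\end{Thm}
\begin{proof}
Call the integral $I$, and sum Lemma \ref{piece} over the scales. At each scale $\sum B(\xi)=r/6-\Theta(T_t)$ and $\sum B(\zeta)=r/6-\Theta(T_w)$. Since $T_t=1$ for large $\nu$ and $T_w=1$ for small $\nu$, summation by parts turns the first two terms into $I$.

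The other two terms do not involve $\nu$, so only the two ends contribute. For small $\nu$ we have $\zeta\in\Z$ and $\xi\notin\Z$, which gives zero. For large $\nu$ we have $\xi\in\Z$, which gives $-\frac12\dim\ker(T_\infty-1)$. By Lemmas \ref{etaspec} and \ref{cut},
$$\sum_j\sgn(2-\alpha_j)\saw{\alpha_j}=\pm\Big(I-\frac12\#\{j:\alpha_j=2\}\Big).$$

The sign is the same for all $f$, and we read it off from $f=x_1^2+x_2^2+x_3^2+w^3$. The spectrum is $\{\frac{11}6,\frac{13}6\}$, so the left side is $\frac23$. Here $r=1$, $\nu_1=3$, $T_t=-1$ for $\nu<3$ and $T_w=-1$ for $\nu>3$. Thus $I=\frac34-\frac1{12}=\frac23$, and the sign is $+$.

Finally, $\sgn(2-\alpha)\saw{\alpha}=\frac12-|\alpha-2|$ for $1<\alpha<3$, $\alpha\neq2$.
\end{proof}

\noindent\textbf{Remark:} The decomposition by the scales $\nu_j$ is L\^e's polar filtration \cite{Le}. The use of eta invariants and Dedekind sums to bound signatures of Milnor fibres goes back to N\'emethi \cite{Nem2}, who worked with resolution graphs of plane curves. Here the vanishing theorem supplies the second sum in \eqref{rec}, and it removes all dependence on the higher Puiseux terms of $\Delta$.

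\section{Anomaly Formula}

\subsection{Threefolds}

We keep the notation of Section 3.

\begin{Thm}[Anomaly Formula]\label{anomaly}
For a terminal threefold hypersurface singularity,
$$12\kappa(f)=r+\int_0^\infty c(\nu)\,d\nu-6\int_{\nu_1}^\infty\Theta(T_w(\nu))\frac{d\nu}{\nu^2}.$$
\end{Thm}
\begin{proof}
By \eqref{kappa3} and Theorem \ref{trans}, $12\kappa(f)=6I-\mu$. Insert Lemma \ref{cox}, and note that $\int_0^\infty r(\nu)d\nu=\sum\nu_j=\mu+r$ by \eqref{polar}.
\end{proof}

\begin{Ex}
For $f=x_1x_2+x_3^3+w^3$ we have $r=2$, $h=3$, $\nu_1=\nu_2=3$ and $T_w=1$, so $12\kappa(f)=2+2$. The spectrum $\{\frac53,2,2,\frac73\}$ gives the same value in \eqref{kappa3}.
\end{Ex}

\begin{Thm}\label{three}
A terminal threefold hypersurface singularity satisfies $\kappa(f)>\frac\mu{12h}$ and $\kappa(f)\geq\frac16$. Equality holds in the second bound exactly for $A_1$ and $A_2$. In particular, Conjecture \ref{conj} is true for $n=3$.
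\end{Thm}
\begin{proof}
We have $\Theta(T_w)\le r/4$ and $\nu_1\geq2$. Also $c(\nu)\geq r(\nu)/h$, because $h_i\le h$. Hence
\begin{equation}\label{lower}
12\kappa(f)\geq\frac r4+\frac{\mu+r}h\geq\frac r4+\frac{2r}h.
\end{equation}
This proves the first bound.

If $r\geq3$, the right side of \eqref{lower} exceeds $2$. Indeed $h=r+1$ for $A_r$, $h=2r-2$ for $D_r$, and $h=12,18,30$ for $E_6,E_7,E_8$.

If $r=2$, then $W=S_3$ and $6\Theta\le\frac83$ on $W$. So
$$12\kappa(f)\geq2+\frac23\nu_1+\frac12(\nu_2-\nu_1)-\frac8{3\nu_1}\geq2.$$
Equality forces $\nu_1=\nu_2=2$, that is, $\mu=2$.

If $r=1$ and $\mu\geq3$, then $\nu_1=\mu+1\geq4$ and $12\kappa(f)\geq1+\frac{\nu_1}2-\frac3{2\nu_1}>2$.

The germs with $\mu\le2$ are $A_1$ and $A_2$, and for both \eqref{kappa3} gives $12\kappa(f)=2$. The last statement follows from Theorem \ref{EFthm}.
\end{proof}

\subsection{Higher dimensions}

By \eqref{kappa}, a counterexample needs $\delta+6\beta\le1$, while terminal points have $\alpha_1>1$. So we begin with germs for which $\delta<\alpha_1$. The case $d=7$ of the next lemma, and the way it is computed, are due to \cite{BKL}. We need arbitrarily large $d$.

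We use the Steenbrink-Saito formula \cite{Sai} in the form of \cite[Lemma 2.1]{BKL}. Let $H$ be a form of degree $d$ in four variables. Suppose that $H=0$ has a single singular point in $\PP^3$, with local equation $g$, and let $\Psi$ be a form of degree $D>d$ which does not vanish there. Then $H+\Psi$ has an isolated critical point at the origin. Its spectrum is obtained from that of the Fermat form of degree $d$ by adding $L_D(\alpha)$ and removing $L_d(\alpha)$ for each spectral number $\alpha$ of $g$, where
\begin{equation}\label{yomdin}
L_k(\alpha)=\Big\{\alpha+\frac{j-\{d\alpha\}}k:\ 1\le j\le k\Big\}.
\end{equation}

\begin{lem}\label{four}
Let $d\geq7$ be odd, $D>d$, $a=\frac{d-1}2$ and $e=\frac{(d-2)^2+1}2$. Let $H$ be a general linear combination of
$$x^d,\quad y^d,\quad w^ax^ay,\quad wy^{d-2}z,\quad z^{d-1}x,$$
and let $\Psi$ be a general form of degree $D$. Then $f_{d,D}=H+\Psi$ has
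$$\mu=(d-1)^4+(D-d)(de-1),\qquad\lct=\frac4d,\qquad
\delta=\frac4d-\frac{(D-d)(e-d)}{dDe\,\mu}<\frac4d.$$
\end{lem}
\begin{proof}
By Bertini's theorem, $H=0$ is smooth outside the line $x=y=0$. On this line $\partial_xH$ is a nonzero multiple of $z^{d-1}$. So $[0:0:0:1]$ is the only singular point.

Put $u=d-2$, and in the chart $w=1$ give $x,y,z$ the weights
$$\frac{u^2}{de},\qquad\frac{e+(u+1)/2}{de},\qquad\frac{e-(u-1)/2}{de}.$$
Their sum is $4/d$. The monomials $x^ay$, $y^{d-2}z$, $z^{d-1}x$ have weight one and form a loop polynomial, which has an isolated critical point. The monomials $x^d$ and $y^d$ have larger weight. Thus $g$ is semi-quasi-homogeneous, with
$$\mu(g)=a(d-2)(d-1)=de-1,\qquad\delta(g)=\alpha_1(g)=\frac4d.$$
The three numerators above are prime to $e$, since $e$ is odd and $u^2\equiv-1\pmod e$. By Lemma \ref{basic}, $\mu(g)\tau_{dl}(g)$ equals $de-1$ if $e\mid l$, and $-1$ otherwise. Hence \eqref{fourier} gives
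$$6\sum_\alpha B(d\alpha)=\frac de-1.$$

The second moment of \eqref{yomdin} about $2$ is
$$k\Big(\big(\alpha-\tfrac32\big)^2+\frac1{12}\Big)+2\big(\alpha-\tfrac32\big)\big(\tfrac12-\{d\alpha\}\big)+\frac{B(d\alpha)}k.$$
The middle term does not depend on $k$. We obtain the stated value of $\mu$, and
$$\mu\delta=\frac4d(d-1)^4+(D-d)\mu(g)\delta(g)+\Big(\frac1d-\frac1D\Big)\Big(\frac de-1\Big).$$
This is the stated value of $\delta$, and $e>d$. All members of the $L_k(\alpha)$ exceed $4/d$, so $\alpha_1=4/d$.
\end{proof}

Next we need a test for terminality. Recall that $A(E)=1+\ord_EK_{Y/\C^{n+1}}$ is the log discrepancy of a divisor $E$ on a smooth model $Y$.

\begin{lem}\label{term}
Let $f_1,\dots,f_k$ be germs with isolated critical points in separate sets of variables, with at least three variables in all. For $m\geq1$ put $A_i(m)=\lceil m/a\rceil$ if $f_i$ is a function of one variable of order $a$, and $A_i(m)=m\lct(f_i)$ otherwise. If
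$$\sum_iA_i(m)>m+1\quad\text{for all integers }m\geq1,$$
then $\sum c_if_i=0$ is terminal for general $c_i$.
\end{lem}
\begin{proof}
Let $\mathfrak a=(f_1,\dots,f_k)$, and take a log resolution of the product of $\mathfrak a$ and the maximal ideal. Let $E$ be a divisor over the origin and $m=\ord_E\mathfrak a\geq1$. A product of log canonical pairs is log canonical, so
$$A(E)\geq\sum_i\lct(f_i)\ord_Ef_i\geq\sum_iA_i(m)>m+1.$$
By Bertini's theorem, the strict transform of $\sum c_if_i=0$ is smooth and transversal to the exceptional strata. Its divisors over the origin are therefore cut out by such $E$. By adjunction they have discrepancy $A(E)-1-m>0$. Away from the origin the hypersurface germ is smooth.
\end{proof}

\begin{prop}\label{local}
For each $n\geq7$ there is an isolated terminal hypersurface singularity of dimension $n$ with $(-1)^{n+1}\kappa(f)<0$.
\end{prop}
\begin{proof}
Let $f$ be a general linear combination of $f_{7,8}$, $y_1^3y_2+y_2^7$ and $z_1^k,\dots,z_{n-5}^k$. The second germ has weights $\frac27,\frac17$. Hence $\sum A_i(m)\geq\frac47m+\frac37m+2$, and $f$ is terminal.

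As $k\to\infty$, Lemma \ref{basic} gives $\delta(f)\to\delta(f_{7,8})+\frac37<1$. It also gives $|\tau_l(f)|\le1/(k-1)$ unless $k\mid l$, so $\beta(f)\to0$ by \eqref{fourier}. Now apply \eqref{kappa}.
\end{proof}

These germs have degree much larger than $n+2$. On a Calabi-Yau hypersurface we may use only exponents up to $D=n+2$. The gap between $\alpha_1$ and $\delta$ in Lemma \ref{four} is then of order $D^{-6}$. So $\alpha_1-1$ must be smaller than this, and yet the point must be terminal. The following lemma, proved in Appendix A, achieves both.

\begin{lem}\label{arith}
Let $D$ be sufficiently large and $d\in\{D-1,D-2\}$. There are integers $a_1,\dots,a_{D-5}$ in $[3,D]$ such that:
\begin{enumerate}
\item the number $\varepsilon=\frac4d+\sum\frac1{a_i}-1$ satisfies $D^{-7}<\varepsilon\le2D^{-7}$;
\item $\frac{4m}d+\sum\lceil m/a_i\rceil>m+1$ for all integers $m\geq1$;
\item each of $D,D-1,D-2,D-3$ occurs at least $2^{-30}D$ times among the $a_i$.
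\end{enumerate}
\end{lem}

\begin{Thm}\label{counter}
For every sufficiently large $n$ there is a degeneration $\pi:X\to\D$ of hypersurfaces of degree $n+2$ in $\PP^{n+1}$ such that $X$ is smooth, $X_0$ has exactly one singular point, this point is terminal, and $(-1)^{n+1}\kappa_\pi<0$.
\end{Thm}
\begin{proof}
Let $D=n+2$, and let $d\in\{D-1,D-2\}$ be odd. With the $a_i$ of Lemma \ref{arith} and general constants $c_i$, put
$$G=c_0f_{d,D}+\sum_{i=1}^{D-5}c_i\big(z_i^{a_i}+z_i^D\big).$$
This is a polynomial of degree $D$ in $n+1$ variables. Let $X_t$ be the closure of $G=t$ in $\PP^{n+1}$.

The leading form of $G$ defines a smooth hypersurface, so every $X_t$ is smooth at infinity. Each summand of $G$ has finitely many critical points, and the origin is the only one with critical value zero. For $f_{d,D}$ this follows from Bertini's theorem, as $\Psi$ is general. A critical point of $G$ is a tuple of critical points of the summands. Since the $c_i$ are general, the origin is the only singular point of $X_0$. So over a small disc the total space is smooth, and the $X_t$ with $t\neq0$ are Calabi-Yau manifolds. The origin is terminal by Lemmas \ref{term} and \ref{arith}(2).

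By Lemmas \ref{basic} and \ref{four},
$$\delta(G)-1=\varepsilon-(D-d+o(1))D^{-6},\qquad D\to\infty.$$
Let $\Lambda$ be the least common multiple of $D,\dots,D-3$, so that $\Lambda\geq(D-3)^4/6$. If $\Lambda\nmid l$, then by Lemma \ref{arith}(3) at least $2^{-30}D$ factors of $\tau_l(G)$ have absolute value at most $\frac12$. So \eqref{fourier} gives
$$6|\beta(G)|\le\Lambda^{-2}+2^{-2^{-30}D}=O(D^{-8}).$$
As $\varepsilon\le2D^{-7}$, we get $\delta(G)-1+6\beta(G)<0$ for large $D$. Theorem \ref{EFthm} completes the proof.
\end{proof}

\noindent\textbf{Remark:} The dimensions obtained in Theorem \ref{counter} are very large. Conjecture \ref{conj} remains undecided between dimension four and these dimensions, and its local form remains undecided for $n=4,5,6$.

\section{Smooth Fillings}

After Theorem \ref{counter}, fillings cannot be excluded by a sign rule for $\kappa_\pi$. We use instead the full Hodge filtration on the vanishing cohomology. Motivic integration was applied to nodal degenerations by Lunardon and Nicaise; we need only Batyrev's stringy $E$-function \cite{Bat}.

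Let $E(V)\in\Z[u,v]$ be the Hodge-Deligne polynomial of a variety $V$. For a mixed Hodge structure $H$, let $P(H)=\sum h^{p,q}(H)u^pv^q$. Suppose that $V$ is projective with Gorenstein canonical singularities. Take a log resolution with exceptional divisors $E_i$, log discrepancies $A_i\geq1$ and open strata $E_I^\circ$. Then
\begin{equation}\label{stringy}
E_{st}(V)=\sum_IE(E_I^\circ)\prod_{i\in I}\frac{uv-1}{(uv)^{A_i}-1}
\end{equation}
does not depend on the resolution \cite{Bat}.

In this section $\pi:X\to\D$ is a projective degeneration of Calabi-Yau manifolds of dimension $n\geq3$, $X$ is smooth, and $X_0$ is singular with only isolated canonical singularities. Then $X_0$ is normal and connected, hence irreducible. A generator of $\pi_*K_X$ therefore has no zeros, so $K_X$ and $K_{X_0}$ are trivial.

\begin{lem}\label{Est}
If $\pi$ has a birational smooth filling, then $E_{st}(X_0)=E(X_t)$ for $t\neq0$.
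\end{lem}
\begin{proof}
Let $X'$ be the filling. The canonical bundles of $X_M$ and $X'$ are trivial; let $\omega$ and $\omega'$ be generators. Let $Y$ be a common resolution. The general fibre of $Y$ has $h^{n,0}=1$, so on $Y$ the ratio $\omega/\omega'$ is a meromorphic function of $s$. Hence, as $E$ runs over the components of $Y_0$, the two numbers
$$\frac{1+\ord_E\omega}{\ord_Es}\qquad\text{and}\qquad\frac{1+\ord_E\omega'}{\ord_Es}$$
differ by a constant.

By inversion of adjunction \cite{Kol}, the pairs $(X_M,X_0)$ and $(X',X'_0)$ are purely log terminal. So the first number is minimal only at the strict transform of $X_0$, and the second only at that of $X_0'$. Thus $X_0$ and $X'_0$ are bimeromorphic. Being K\"ahler and Moishezon, $X_0'$ is projective.

On a common resolution of $X_0$ and $X_0'$, both discrepancy divisors equal the unique effective canonical divisor. So $E_{st}(X_0)=E(X'_0)$. Hodge numbers are constant in the family $X'$. For general $s$, the Calabi-Yau manifolds $X'_s$ and $X_{s^M}$ are birational, so they have the same $E$-polynomial by the same argument.
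\end{proof}

\begin{Thm}\label{fill}
Under the hypotheses of this section, $E_{st}(X_0)\neq E(X_t)$. Hence $\pi$ has no birational smooth filling.
\end{Thm}
\begin{proof}
Suppose that equality holds. We compute $Q=E(X_t)-E(X_0)$ in two ways.

\emph{Step 1.} Let $V\neq0$ be the sum of the groups $H^n(\mathcal F)$ over the singular points. There is an exact sequence of mixed Hodge structures \cite{St1}
$$0\to H^n(X_0)\to H^n_{\lim}\to V\to H^{n+1}(X_0)\to H^{n+1}_{\lim}\to0,$$
and $H^k(X_0)=H^k_{\lim}$ for $k\neq n,n+1$. For $k\neq n$ the monodromy is trivial, so $P(H^k_{\lim})=P(H^k(X_t))$. Let $K$ be the image of $V$. It is pure of weight $n+1$, because $H^{n+1}(X_0)$ is pure for isolated singularities \cite{St2}. We get
$$(-1)^nQ=P(K)+P(H^n(X_t))-P(H^n(X_0)).$$
The weights of $H^n(X_0)$ are at most $n$. So $(-1)^nQ$ has degree at most $n+1$, and its part of degree $n+1$ is $P(K)$. Moreover
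\begin{equation}\label{coef}
\text{the coefficient of }u^pv^{n-p}\text{ in }(-1)^nQ\text{ is at least }\dim\Gr_F^p\ker(V\to K).
\end{equation}
Since $V\neq0$, the degree of $Q$ is $n$ or $n+1$, and the top part of $(-1)^nQ$ has nonnegative coefficients.

\emph{Step 2.} Take a log resolution of $X_0$ which is an isomorphism over the smooth locus, and let $A=\min A_i$. Up to a constant, $Q=E_{st}(X_0)-E(X_0)$ is the sum of the terms of \eqref{stringy} with $I\neq\emptyset$. Expand in decreasing powers of $u,v$. If $E_I^\circ\neq\emptyset$, the top part of its term is a positive multiple of $(uv)^{n-\sum_IA_i}$. So the top part of $Q$ is $c\,(uv)^{n-A}$ with $c>0$.

Comparing signs with Step 1, we see that $n$ is even. The degree of $Q$ is even, so it equals $n$. Thus $K=0$ and $A=n/2$. By \eqref{coef}, $\Gr_F^pV=0$ for $p\neq n/2$.

\emph{Step 3.} By (S1), every singular point now has $\alpha_1>n/2$. If its Hessian has corank $k$, the splitting lemma with (S1) and (S2) gives
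$$\alpha_1\le\frac{n+1-k}2+\frac k3.$$
So $k\le2$, and in suitable coordinates the equation is $x_0x_1+g(x_2,\dots,x_n)$. On the plane $x_2=\dots=x_n=0$ it defines a node. By inversion of adjunction \cite{Kaw}, the pair formed by $X_0$ and the divisor of $x_2\cdots x_n$ is log canonical at the point. Every divisor $E_i$ over it therefore has
$$A_i\geq\ord_{E_i}(x_2\cdots x_n)\geq n-1.$$
Hence $n/2=A\geq n-1$, which contradicts $n\geq3$. The last statement follows from Lemma \ref{Est}.
\end{proof}

\noindent\textbf{Remark:} Neither hypothesis can be dropped. For $n=2$, Du Val points admit simultaneous resolution after a base change. The family $x_1^{n+2}+\dots+x_{n+1}^{n+2}=tx_0^{n+2}$ has smooth total space and one non-canonical point, and it becomes birational to a product after a base change.

\appendix

\section{The proof of Lemma \ref{arith}}

Define the cost of an exponent $a\le D$ to be $\frac1a-\frac1D$. Counting $d$ four times, we have $D-1$ exponents, so
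$$\varepsilon=(\text{total cost})-\frac1D.$$
We build the list of the $a_i$ in three steps. All estimates are for $D\to\infty$.

\emph{Step 1.} Let $S=2^{15}$. For $1\le s\le S$, put $\lceil D/S^2\rceil$ copies of $D-s$ on the list. These are at most $D/S+S$ entries, with total cost $(\frac{S+1}{2S}+o(1))/D$.

\emph{Step 2.} For an integer $1\le b\le D^{9/10}$, let $L_b^+$ and $L_b^-$ consist of $\binom7i$ copies of $D-ib$, for the odd and the even $i$ in $[0,7]$ respectively. Both have $64$ entries and cost $O(D^{-11/10})$. The cost of $L_b^+$ exceeds that of $L_b^-$ by
$$\gamma_b=\frac{7!\,b^7}{D(D-b)\cdots(D-7b)}.$$
We have $\gamma_1<D^{-7}$ and $\gamma_b<\gamma_{b+1}\le2^8\gamma_b$, and the largest $\gamma_b$ is of order $D^{-17/10}$. Let $l_0$ be the least integer with $2^{l_0+1}D^{-7}\geq9D^{-2}$. For each $0\le l\le l_0$ we can then choose $b(l)$ with
$$2^{l-8}D^{-7}<\gamma_{b(l)}\le2^lD^{-7}.$$
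Put $2^8$ copies of each $L^-_{b(l)}$ on the list. These are $O(\log D)$ entries, with total cost $o(1/D)$.

\emph{Step 3.} Let $\rho=D^{-1}+2D^{-7}-(\text{total cost})$, where the four copies of $d$ are included. At this stage $0<\rho<1/D$. Add as many copies of $D-8$ as possible while keeping $\rho\geq0$. This takes at most $D/8$ entries and leaves $\rho<9D^{-2}$.

Now let $l$ run from $l_0$ down to $0$. At the start of round $l$ we have $0\le\rho<2^{l+1}D^{-7}$. As long as $\rho\geq2^lD^{-7}$, replace one copy of $L^-_{b(l)}$ by $L^+_{b(l)}$. This keeps $\rho\geq0$, and at most $2^8$ replacements are needed. At the end $0\le\rho<D^{-7}$.

Fill the list up to length $D-5$ with copies of $D$. They cost nothing, and there are at least $D/2$ of them. Since $\varepsilon=2D^{-7}-\rho$, properties (1) and (3) hold.

\begin{proof}[Proof of property \textup{(2)}]
Suppose that it fails for some $m\geq1$, that is,
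\begin{equation}\label{bad}
\varepsilon m+\sum_i\Big(\Big\lceil\frac m{a_i}\Big\rceil-\frac m{a_i}\Big)\le1.
\end{equation}
Then $m<D^7$. For $0\le s\le S$ put
$$n_s=\Big\lceil\frac m{D-s}\Big\rceil\geq1,\qquad j_s=(D-s)n_s-m\geq0.$$
Each copy of $D-s$ contributes at least $j_s/D$ to \eqref{bad}. Therefore
\begin{equation}\label{js}
\sum_{s=0}^Sj_s\le S^2,\qquad j_0\le2.
\end{equation}
In particular $n_s=m/(D-s)+O(1/D)$.

The seventh differences in $s$ of $m/(D-s)$ are $O(m/D^8)=O(1/D)$. The seventh differences of $n_s$ are integers, so they vanish for large $D$. Thus $n_s$ is a polynomial in $s$ of degree at most $6$. It follows that $j_s$ is an integer-valued polynomial of some degree $k$ with $1\le k\le7$.

If $k=1$, then $n_s$ is constant and $j_0=j_S+Sn_0\geq S$. This contradicts \eqref{js}.

If $k\geq2$, put $b=S/8=2^{12}$. The $k$-th difference of $j_s$ with step one is a nonzero integer. So the $k$-th difference with step $b$ has absolute value at least $b^k\geq b^2$. Since $\binom ki\le35$,
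$$35\sum_{i=0}^7j_{s+ib}\geq b^2\qquad\text{for }0\le s<b.$$
Summing over $s$ and using \eqref{js}, we get $35\cdot64\,b^2\geq b^3$. This says $2240\geq4096$, a contradiction.
\end{proof}

\end{document}
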